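\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\Sq}{\mathbf{S}}
\newcommand{\Uq}{\mathbf{U}}
\newcommand{\Vq}{\mathbf{V}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\begin{document}

\title{Presenting Rational Schur Superalgebras}
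\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
El Turkey and Kujawa presented the image of $U(\gl(m|n))$ in $\End(V^{\otimes d})$ by relations which prescribe the weights. We extend their theorem and its quantum analogue to the mixed tensor spaces $V^{\otimes r}\otimes (V^*)^{\otimes s}$. Unlike for $\gl(n)$, the weight relations do not always suffice, and we determine all $(m,n,r,s)$ for which they do. In the nonquantum case we also give, for all parameters, a diagram basis of the basic algebra and a complete set of the missing relations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Schur superalgebra}
Let $V$ be the natural module for the Lie superalgebra $\gl(m|n)$ over $\Q$, and let $U$ be the enveloping superalgebra. The Schur superalgebra $S(m|n,d)$ is the image of $U$ in $\End(V^{\otimes d})$. For $n=0$, Doty and Giaquinto \cite{DG} found that it is cut out of $U$ by relations in the Cartan generators alone. These relations record which weights occur in $V^{\otimes d}$. El Turkey and Kujawa \cite{EK} proved the same for all $m$ and $n$, and for the $q$-Schur superalgebra over $\Q(q)$. Du and Wan \cite{DW} then treated type Q.

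\subsection{The rational Schur superalgebra}
When $mn\neq0$, most simple $\gl(m|n)$-modules do not occur in any $V^{\otimes d}$, even after twisting by the Berezinian. To reach them one needs the mixed tensor spaces
\[
V^{r,s}=V^{\otimes r}\otimes (V^*)^{\otimes s}.
\]
The image of $U$ in $\End(V^{r,s})$ is the rational Schur superalgebra $S(m|n;r,s)$.

For $n=0$ this algebra was introduced by Dipper and Doty \cite{DD}. Marko \cite{Ma} corrected and completed the presentation they proposed, and in that case relations in the Cartan generators always suffice. The super version is due to Riesen \cite{R}, who showed that it is semisimple when $m-n\geq r+s$. Related truncations appear in work of Marko and Zubkov \cite{MZ} and, for large $m$ and $n$, of Entova-Aizenbud, Hinich and Serganova \cite{EHS}. We know of no earlier presentation when $m,n,r,s$ are all positive.

\subsection{Results}
Theorem~\ref{T:main} says that the weight relations present $S(m|n;r,s)$ if and only if $(m,n,r,s)$ lies outside an exceptional set. Theorem~\ref{T:num} describes this set by explicit inequalities. In particular, the presentation is valid whenever
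\[
\min(m,n,r,s)\leq 1\qquad\text{or}\qquad r+s<2(m+n-2),
\]
and the second bound is sharp for all $m,n\geq2$. Theorem~\ref{T:quantum} establishes the same criterion over $\Q(q)$. Setting $s=0$ recovers the presentations of \cite{EK}.

For all parameters, Theorem~\ref{T:basis} gives the simple modules of $S(m|n;r,s)$ and a basis of its basic algebra. Theorem~\ref{T:missing} supplies the relations which must be added in the exceptional cases. Our main tool is the description of walled Brauer algebras by arc diagrams, due to Brundan and Stroppel \cite{BS1,BS3}. We combine it with results of Comes and Wilson \cite{CW} and of Heidersdorf \cite{H} on the summands of $V^{r,s}$.

\subsection{Future directions}
The relations of Theorem~\ref{T:missing} are diagrams in the basic algebra. We rewrite them in root vectors only for $\gl(2|2)$, and we do not give their quantum analogues. Our methods also leave open the mixed case in positive characteristic and at roots of unity.

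\section{Nonquantum Case}

\subsection{The Lie superalgebra $\gl(m|n)$}
Fix $m,n,r,s\geq0$ with $m+n\geq1$, and let $\fg=\gl(m|n)$. The indices $1,\dots,m$ are even and $m+1,\dots,m+n$ are odd. In terms of matrix units, put $e_i=E_{i,i+1}$, $f_i=E_{i+1,i}$ and $H_i=E_{i,i}$. For a set $I$ of indices put $H_I=\sum_{i\in I}H_i$. We regard weights as elements of $\Z^{m+n}$ and write $\alpha_i$ for the weight of $e_i$. The weights of $V^{r,s}$ form the set
\[
\Lambda(r,s)=\Big\{\omega\in\Z^{m+n}\ \Big|\ \sum_i\omega_i=r-s,\ \ \sum_i\max(\omega_i,0)\leq r\Big\}.
\]

\subsection{Exceptional parameters}
A \emph{bipartition} of $(a,b)$ is a pair $\nu=(\nu^L,\nu^R)$ of partitions of $a$ and $b$. Its \emph{height function} is defined for $x\in\Z$ by
\begin{equation}\label{E:height}
h_\nu(x)=\#\{i\geq1\mid \nu^L_i-i\geq x\}+\#\{i\geq1\mid \nu^R_i-i\geq n-m-x\}-m .
\end{equation}
It tends to $+\infty$ in both directions. A \emph{valley} of $\nu$ is a maximal nonempty interval of integers on which $h_\nu\leq0$. We call $(m,n,r,s)$ \emph{exceptional} if some bipartition of $(r+1,s+1)$ has at least three valleys.

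\subsection{A presentation of the rational Schur superalgebra}
Brackets denote supercommutators, and $e_m,f_m$ are the only odd generators.

\begin{thm}\label{T:main}
The generators $e_i,f_i$ $(1\leq i<m+n)$ and $H_i$ $(1\leq i\leq m+n)$ of $S(m|n;r,s)$ satisfy:
\begin{enumerate}
\item[(R1)] $[H_i,H_j]=0$;
\item[(R2)] $[e_i,f_j]=\delta_{ij}\big(H_i-(-1)^{\delta_{im}}H_{i+1}\big)$;
\item[(R3)] $[H_i,e_j]=(\delta_{ij}-\delta_{i,j+1})e_j$ and $[H_i,f_j]=-(\delta_{ij}-\delta_{i,j+1})f_j$;
\item[(R4)] $e_m^2=0$; $[e_i,e_j]=0$ if $|i-j|>1$; $[e_i,[e_i,e_j]]=0$ if $|i-j|=1$ and $i\neq m$; and $[e_m,[e_{m-1},[e_m,e_{m+1}]]]=0$ if $m,n\geq2$;
\item[(R5)] the relations {\rm(R4)} with $f$ in place of $e$;
\item[(R6)] $H_1+\dots+H_{m+n}=r-s$;
\item[(R7)] $\prod_{k=-s}^{r}(H_I-k)=0$ for every $I\subseteq\{1,\dots,m+n\}$.
\end{enumerate}
These are defining relations if and only if $(m,n,r,s)$ is not exceptional.
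\end{thm}

For $s=0$, the relations (R7) follow from (R6) and those with $|I|=1$. These are the relations of \cite{EK}.

\begin{thm}\label{T:num}
The quadruple $(m,n,r,s)$ is exceptional exactly in the following cases.
\begin{itemize}
\item[(a)] $m=n=2$ and $r=s=2$.
\item[(b)] $\{m,n\}=\{2,3\}$, and $(r,s)$ or $(s,r)$ equals $(3,3)$, $(3,4)$, or $(2,c)$ with $c\geq4$.
\item[(c)] $m+n\geq6$, and there are $1\leq i<k\leq m$ and $1\leq l<j\leq n$ such that
\begin{equation}\label{E:num}
\begin{aligned}
r+1&\geq ij+(k-i)l,\\
s+1&\geq (m+1-k)(n+1-l)+(k-i)(n+1-j).
\end{aligned}
\end{equation}
\end{itemize}
Every exceptional quadruple has $m,n,r,s\geq2$ and $r+s\geq2(m+n-2)$. For all $m,n\geq2$, the choice $r=s=m+n-2$ is exceptional.
\end{thm}

\subsection{Strategy and simplifications}
Write $S=S(m|n;r,s)$, and let $\tS=\tS_{r,s}$ be the algebra defined by (R1)--(R7). Relations (R1)--(R5) present $U$ \cite{Z}, and (R6) and (R7) hold on every weight space of $V^{r,s}$. Hence there is a surjection $\tS\to S$. Its injectivity is unaffected by field extension, so in the rest of this section we work over $\C$.

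After proving Theorem~\ref{T:num}, we realize the basic algebras of $\tS$ and $S$ as quotients of one diagram algebra. We then find generators for the kernel and relate their shape to valleys.

\subsection{The weight idempotents}\label{SS:idem}
Relations (R1), (R6) and (R7) present the algebra of functions on $\Lambda(r,s)$. Let $1_\omega$ be the characteristic function of $\omega$, taken to be zero if $\omega\notin\Lambda(r,s)$. Then $\tS$ is also presented by the generators $e_i,f_i,1_\omega$ subject to (R4), (R5) and
\begin{equation}\label{E:idem}
\begin{gathered}
1_\omega1_{\omega'}=\delta_{\omega\omega'}1_\omega,\qquad \sum_\omega1_\omega=1,\\
e_i1_\omega=1_{\omega+\alpha_i}e_i,\qquad f_i1_\omega=1_{\omega-\alpha_i}f_i,\\
[e_i,f_j]=\delta_{ij}\sum_\omega\big(\omega_i-(-1)^{\delta_{im}}\omega_{i+1}\big)1_\omega .
\end{gathered}
\end{equation}
These relations move the $f_i$ to the left of the $e_i$. They also force long words in the $e_i$ alone, or in the $f_i$ alone, to vanish. Thus $\tS$ is finite dimensional.

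Let $\cF$ be the category of finite dimensional $\fg$-modules which are sums of integral weight spaces and satisfy (R6). We give the $\omega$-weight space the parity of $\sum_{i>m}\omega_i$. The finite dimensional $\tS$-modules are the objects of $\cF$ with all weights in $\Lambda(r,s)$.

\subsection{A lemma on valleys}\label{SS:valleys}
Fix a bipartition $\nu$, and let $u(x)$ and $v(x)$ be the two cardinalities in \eqref{E:height}. The function $u$ weakly decreases and $v$ weakly increases. Call an integer point $(a,b)\in[0,m]\times[0,n]$ \emph{admissible} if
\[
\nu^L_{a+1}\leq b\qquad\text{and}\qquad\nu^R_{m-a+1}\leq n-b .
\]
For $x=b-a$ this says that $u(x)\leq a\leq m-v(x)$. So $h_\nu(x)\leq0$ exactly when $x=b-a$ for some admissible point. We say that this point lies in the valley containing $x$.

Call a box $(i,j)$ of the $m\times n$ rectangle \emph{shared} if $\nu^L_i\geq j$ and $\nu^R_{m+1-i}\geq n+1-j$.

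\begin{lem}\label{L:shared}
Admissible points $(a,b)$ and $(a',b')$ with $b-a>b'-a'$ lie in different valleys if and only if there is a shared box $(i,j)$ with $a<i\leq a'$ and $b'<j\leq b$.
\end{lem}

\begin{proof}
Given such a box, $y=j-i$ lies strictly between $b'-a'$ and $b-a$. We have $u(y)\geq i$ and $v(y)\geq m+1-i$, so $h_\nu(y)>0$.

Conversely, suppose $h_\nu(y)>0$ with $b'-a'<y<b-a$. Put $i=u(y)$ and $j=i+y$. By monotonicity, $a<m+1-v(y)\leq i\leq a'$. The definitions of $u$ and $v$ give $\nu^L_i\geq j$ and $\nu^R_{m+1-i}\geq n+1-j$. Finally, $j\leq\nu^L_{a+1}\leq b$ and $n+1-j\leq\nu^R_{m-a'+1}\leq n-b'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:num}]
By the lemma, $\nu$ has at least three valleys if and only if it has admissible points $(a_1,b_1),(a_2,b_2),(a_3,b_3)$ and shared boxes $(i,j),(k,l)$ with
\[
a_1<i\leq a_2<k\leq a_3,\qquad b_3<l\leq b_2<j\leq b_1 .
\]
Transposing both partitions interchanges $m$ and $n$ in this condition. Swapping the two partitions interchanges $r$ and $s$.

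The two boxes are shared exactly when $\nu$ contains
\[
\nu_0=\Big(\big(j^{\,i},l^{\,k-i}\big),\ \big((n+1-l)^{m+1-k},(n+1-j)^{k-i}\big)\Big).
\]
The sizes $\rho_0,\sigma_0$ of its two partitions are the right sides of \eqref{E:num}. Both are at least $3$, and
\begin{align*}
\rho_0+\sigma_0&=mn+2-(i-1)(n-j)-(k-i-1)(j-l-1)-(m-k)(l-1)\\
&\geq mn+2-(m-2)(n-2)=2(m+n)-2 .
\end{align*}
This proves that \eqref{E:num} is necessary, and gives the stated lower bounds. The bipartition $\nu_0$ itself has at least three valleys, because $(i-1,j)$, $(i,j-1)$ and $(k,l-1)$ are admissible for it. The choice $(i,k,j,l)=(1,m,n,1)$ gives $\rho_0=\sigma_0=m+n-1$, which proves the last assertion.

If $n=2$ then $(b_1,b_2,b_3)=(2,1,0)$. For $m=2$ the conditions force $\nu=((2,1),(2,1))$, which gives (a). Let $m=3$. The choice $(a_1,a_2,a_3)=(0,1,2)$ yields $((2,1),(c,2,1))$ with $c\geq2$. The choice $(0,1,3)$ yields in addition $((2,1,1),(2,1,1))$ and $((2,1,1),(2,2,1))$. The other two choices swap the partitions. This gives (b).

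Now let $m+n\geq6$, and suppose $\rho=r+1\geq\rho_0$ and $\sigma=s+1\geq\sigma_0$. The three points above stay admissible if we lengthen the first row of $\nu_0^L$ when $i\geq2$, or its first column when $l\geq2$. So we may enlarge $\nu_0^L$ at will unless $i=l=1$. Likewise we may enlarge $\nu_0^R$ at will unless $(k,j)=(m,n)$.

If $i=l=1$, then $\rho_0=j+k-1$ and $\sigma_0=mn-(k-1)(j-1)$. Increasing $j$ or $k$ by one raises $\rho_0$ by one and lowers $\sigma_0$. Either we reach $\rho_0=\rho$ with $(k,j)\neq(m,n)$ and are done, or we find that $\rho,\sigma\geq m+n-1$. The case $(k,j)=(m,n)$ is symmetric.

It remains to treat $\rho\geq\sigma\geq m+n-1$ with $m\geq n$. If $n=2$, then $m\geq4$ and we enlarge the $\nu_0$ given by $(i,k,j,l)=(2,m-1,2,1)$, which has sizes $(m+1,m+1)$. If $n\geq3$ and $\rho\geq2m-1$, we enlarge the one given by $(m-1,m,2,1)$, which has sizes $(2m-1,2n-1)$. If $n\geq3$ and $\rho\leq2m-2$, we take both partitions of the form $(n,2^c,1^{m-1-c})$ with $0\leq c\leq m-2$. Then $(1,n)$ and $(m,1)$ are shared, and $(0,n)$, $(1,n-1)$, $(m,0)$ are admissible.
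\end{proof}

\subsection{Arc diagrams}\label{SS:arcs}
We recall the constructions of \cite{BS1,BS3}. Let $X$ be the set of bipartitions with $|\lambda^L|-|\lambda^R|=r-s$. For $\lambda\in X$ we call $|\lambda|:=|\lambda^L|$ its \emph{size}. Put
\[
I_\wedge(\lambda)=\{\lambda^L_i-i+1\mid i\geq1\},\qquad I_\vee(\lambda)=\{i-m+n-\lambda^R_i\mid i\geq1\}.
\]
Label each integer vertex of the number line by $\wedge$, $\vee$, $\times$ or $\circ$, according as it lies in $I_\wedge$ only, in $I_\vee$ only, in both, or in neither. Match $\vee$ with $\wedge$ as opening and closing brackets, and join matched vertices by cups under the line. Draw downward rays from the unmatched $\wedge$'s and $\vee$'s. The resulting unlabelled \emph{cup diagram} is $\ul\lambda$, and its mirror image is $\ol\lambda$.

Let $\lambda$ and $\nu$ have the same $\times$'s and $\circ$'s. We say $\ul\lambda\nu$ is \emph{oriented} if, with the labels of $\nu$, each cup joins a $\wedge$ to a $\vee$ and the rays read $\cdots\wedge\wedge\vee\vee\cdots$. Strands pass upward through $\wedge$ and downward through $\vee$. Thus a cup $(p,q)$, with $p<q$, is anticlockwise if $p$ is labelled $\vee$. Reversing such a cup lowers the size by $q-p$. The orientations of $\ul\lambda$ arise from $\lambda$ by reversing cups. Hence $\lambda$ is the unique largest one. The unique smallest one, with all cups clockwise, is denoted by $\lambda^\circ$.

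The arc algebra $K$ has as basis the diagrams $\ul\lambda\nu\ol\mu$ with $\lambda,\nu,\mu\in X$ and both halves oriented. We call $|\nu|$ the size of the diagram. The elements $\iota_\lambda=\ul\lambda\lambda\ol\lambda$ are orthogonal idempotents, and $\ul\lambda\nu\ol\mu\in\iota_\lambda K\iota_\mu$. Reflection in the number line is an anti-automorphism.

To multiply $\ul\lambda\alpha\ol\kappa$ by $\ul\kappa\nu\ol\mu$, draw the first under the second and join corresponding rays. Then replace the facing cap--cup pairs by pairs of vertical segments, one at a time. Each such \emph{surgery} obeys the following rules, where $\mathsf 1$, $\mathsf x$, $\mathsf y$ stand for an anticlockwise circle, a clockwise circle and a line \cite[\S6]{BS1}:
\begin{gather*}
\mathsf 1\otimes \mathsf 1\mapsto \mathsf 1,\quad \mathsf 1\otimes \mathsf x\mapsto \mathsf x,\quad \mathsf 1\otimes \mathsf y\mapsto \mathsf y,\quad \mathsf x\otimes \mathsf x\mapsto0,\quad \mathsf x\otimes \mathsf y\mapsto0,\\
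\mathsf 1\mapsto \mathsf 1\otimes \mathsf x+\mathsf x\otimes \mathsf 1,\quad \mathsf x\mapsto \mathsf x\otimes \mathsf x,\quad \mathsf y\mapsto \mathsf x\otimes \mathsf y .
\end{gather*}
A line \emph{propagates} if it runs between the bottom and the top. A surgery on two different lines reconnects them if they propagate in opposite directions, and gives zero otherwise.

By \cite[Theorem~4.4]{BS1},
\begin{equation}\label{E:tri}
(\ul\lambda\alpha\ol\kappa)(\ul\kappa\nu\ol\mu)=c\,\ul\lambda\nu\ol\mu+(\text{diagrams of size}<|\nu|)
\end{equation}
for a scalar $c$, which is $1$ if $\alpha=\kappa=\nu$. Together with its mirror image and induction on $N$, this gives
\begin{equation}\label{E:cell}
\sum_{|\eta|\leq N}K\iota_\eta K=\operatorname{span}\{\text{diagrams of size}\leq N\}.
\end{equation}

We regard $h_\nu(x)$ as the height of the \emph{gap} between the vertices $x$ and $x+1$. Since
\[
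h_\nu(x)=\#\{y\in I_\wedge(\nu)\mid y>x\}+\#\{y\in I_\vee(\nu)\mid y\leq x\}-m,
\]
the height falls by one across a $\wedge$, rises by one across a $\vee$, and is otherwise unchanged. So a valley has a $\wedge$ at its left end and a $\vee$ at its right end.

The \emph{arcs} (cups and rays) of an oriented $\ul\lambda\nu$ cut the lower half-plane into \emph{faces}. All gaps bordering a face have the same height, which we call the height of the face. An arc on the boundary of a face is a \emph{wall} of that face if the face on its other side is higher. Equivalently, the face lies to the right of the directed arc. We use the same words for the upper half of a diagram.

The \emph{middle face} is the unbounded face between the two \emph{middle rays}, namely the last $\wedge$-ray and the first $\vee$-ray. It is strictly lower than every other unbounded face. Its height is
\[
c(\lambda)=\#\{\text{cups of }\ul\lambda\}+\#\{\times\text{'s of }\lambda\}-m .
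\]
Let $X_0=\{\lambda\in X\mid c(\lambda)=0\}$.

\subsection{Mixed tensors}\label{SS:mixed}
The indecomposable objects of Deligne's category $\underline{\mathrm{Rep}}(GL_{m-n})$ are indexed by bipartitions \cite{CW}. Let $R(\lambda)$ be the image of the object indexed by $\lambda$ under the tensor functor determined by $V$. We write $\mathbb S_\alpha$ for a Schur functor, and use the following facts.
\begin{enumerate}
\item[(P1)] For $\lambda\in X$, the module $\mathbb S_{\lambda^L}V\otimes\mathbb S_{\lambda^R}V^*$ is the direct sum of $R(\lambda)$ and modules $R(\eta)$ with $\eta\in X$ and $|\eta|<|\lambda|$ \cite[\S4]{CW}.
\item[(P2)] The morphisms between the objects indexed by $X$ form an algebra isomorphic to $K$, with $\iota_\lambda K\iota_\mu$ the morphisms from $\mu$ to $\lambda$.
\item[(P3)] The functor is full \cite{BS3,CW}, and each morphism it kills factors through an object it kills. We have $R(\lambda)=0$ if and only if $c(\lambda)>0$ \cite[\S8]{BS3}.
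\item[(P4)] The category $\cF$ has enough projectives, and the projective cover of a simple module is also its injective hull \cite{BS2}. The indecomposable projectives are the $R(\lambda)$ with $\lambda\in X_0$, without repetition \cite[Theorem~1.1]{H}.
\end{enumerate}
In the notation of \cite{BS3,H}, $c(\lambda)=k(\lambda)-\min(m,n)$. For $\lambda\in X_0$ we write $L(\lambda)$ for the simple head of $R(\lambda)$.

The factorization in (P3) reduces by duality to endomorphisms of $V^{\otimes d}$. There it holds because every ideal of the group algebra of the symmetric group is generated by an idempotent.

Statement (P2) (compare \cite{Br}) follows from \cite[Theorem~1.1]{BS3} in this way. That theorem gives the isomorphism for the bipartitions of size at most any given $N$, except that the empty bipartition $\varnothing$ is omitted when $m=n$.

To restore $\varnothing$, put $\square=((1),(1))$. On both sides, the nilpotent endomorphisms of $\square$ are spanned by a composite $\theta=gf$ with $f\colon\square\to\varnothing$ and $g\colon\varnothing\to\square$. The diagram bases show that maps from $\varnothing$ to other indecomposables factor through $g$, and that composition with $f$ is injective on them. The dual statements also hold. So the missing spaces are $\Hom(\square,-)\theta$ and $\theta\Hom(-,\square)$, with all compositions determined, and the isomorphism extends.

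Finally, for each $N$ these isomorphisms form a torsor under an algebraic group. The images of the restriction maps are nonempty and closed, so they stabilize. Hence the isomorphisms can be chosen compatibly for all $N$.

\subsection{Homomorphisms between projective modules}
Put
\[
\cH=\bigoplus_{\lambda,\mu\in X_0}\Hom_\fg(R(\mu),R(\lambda)).
\]
By (P2) and (P3) it is spanned by the diagrams $\ul\lambda\nu\ol\mu$ with $\lambda,\mu\in X_0$. The linear relations among them come from the ideal of $K$ generated by the $\iota_\kappa$ with $c(\kappa)>0$.

\begin{lem}\label{L:H}
The diagrams $\ul\lambda\nu\ol\mu$ with $\lambda,\mu\in X_0$ in which all lines propagate form a basis of $\cH$. The others are zero in $\cH$.
\end{lem}

\begin{proof}
Consider a product $(\ul\lambda\alpha\ol\kappa)(\ul\kappa\eta\ol\mu)$ with $c(\kappa)>0$. Outside a finite window the stacked diagram consists of vertical lines. Inside it, $\ul\lambda$ has more rays than $\ul\kappa$, so some line has both ends at the bottom. Each surgery either keeps these two ends connected or gives zero. Hence the product vanishes if all lines of $\ul\lambda\ol\mu$ propagate. This proves linear independence.

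Now let $\ul\lambda\nu\ol\mu$ have a line which does not propagate. As $\ul\lambda$ and $\ul\mu$ have equally many cups, some line has both ends at the bottom. Such a line joins a $\wedge$-ray to a $\vee$-ray, so by planarity the middle rays of $\ul\lambda$ are joined.

Replace these rays by a cup to obtain $\ul\kappa$, with $c(\kappa)=1$. The line becomes a circle of $\ul\kappa\ol\mu$. Let $\eta$ orient this circle anticlockwise and agree with $\nu$ elsewhere. Then $(\ul\lambda\lambda\ol\kappa)(\ul\kappa\eta\ol\mu)=\ul\lambda\nu\ol\mu$, since every surgery absorbs an anticlockwise circle of the first factor. So this diagram is zero in $\cH$.
\end{proof}

From now on a \emph{basis diagram} means an element of this basis.

Take $\lambda\in X_0$ and two arcs bounding one face of $\ul\lambda$, not both rays. Cutting and reconnecting them across the face gives $\ul{\lambda'}$ for some $\lambda'\in X_0$ different from $\lambda$. Let $y\in\iota_{\lambda'}\cH\iota_\lambda$ be the diagram with all circles anticlockwise. We call $y$ a \emph{saddle}. Left multiplication by $y$ performs a single surgery on the two chosen arcs, because all the other surgeries absorb anticlockwise circles of $y$. The mirror statement holds for right multiplication.

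For a basis diagram $D$, let $D^\#$ be its reflection with the type $\mathsf 1$ or $\mathsf x$ of every circle switched. Let $\tau\colon\cH\to\C$ be the sum of the coefficients of the diagrams $\ul\lambda\lambda^\circ\ol\lambda$. This is the usual trace on a Khovanov algebra (cf.\ \cite[Theorem~6.3]{BS1}).

\begin{lem}\label{L:trace}
For basis diagrams $D$ and $E$, we have $\tau(DE)=1$ if $E=D^\#$, and $\tau(DE)=0$ otherwise.
\end{lem}

\begin{proof}
We may assume $D\in\iota_\lambda\cH\iota_\mu$ and $E\in\iota_\mu\cH\iota_\lambda$. Each component of $D$ interacts only with its mirror image in $E$. A line with $k$ caps must produce $k$ circles in $k$ surgeries, so each surgery splits off a clockwise circle. A circle with $k$ caps and its mirror image must become $k$ circles, so one merge is followed by $k-1$ splits. The all-clockwise term has coefficient $1$ if the merge gives $\mathsf x$, and $0$ otherwise.
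\end{proof}

Thus $\tau$ defines a nondegenerate symmetric form on $\cH$. The spaces $\iota_\lambda\cH\iota_\mu$ are finite dimensional, so every ideal $\mathcal B$ satisfies $\mathcal B^{\perp\perp}=\mathcal B$ and $\mathcal B^\perp=\{z\mid\mathcal Bz=0\}$.

\subsection{The weights of the simple modules}

\begin{lem}\label{L:clockwise}
Let $\kappa\in X_0$ and $\nu\in X$.
\begin{itemize}
\item[(a)] $L(\kappa)$ is a composition factor of $R(\kappa^\circ)$. If it is a composition factor of $R(\nu)$, then $|\kappa^\circ|<|\nu|$ or $\kappa^\circ=\nu$.
\item[(b)] If $\kappa^\circ=\nu$, then the middle rays of $\ul\kappa$ stand at the ends of a valley of $\nu$, and this valley determines $\kappa$. The ends of each other valley are joined by a cup of $\ul\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{E:tri}, the nonzero map $\ul\kappa\kappa^\circ\ol\kappa$ factors through $R(\kappa^\circ)$. If $\Hom(R(\kappa),R(\nu))\neq0$, then there is an oriented diagram $\ul\nu\eta\ol\kappa$. Then $|\kappa^\circ|\leq|\eta|\leq|\nu|$, with equality throughout only if $\kappa^\circ=\eta=\nu$.

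(b) All cups of $\ul\kappa\nu$ are clockwise, so the height falls on entering a cup. The gaps between the middle rays therefore have height at most $0$, while the two gaps just outside have height $1$. In each of the three intervals cut out by the middle rays, the cups are recovered by matching $\wedge$ with $\vee$ as opening and closing brackets. This determines $\kappa$.

Consider a valley further left. Its right end is a $\vee$, hence is the right end of a cup. The gaps under this cup have height at most $0$, and the gap just to its left has height $1$. So the cup spans exactly that valley. Valleys on the right are symmetric.
\end{proof}

\begin{prop}\label{P:simple}
For $\lambda\in X_0$, the maximum of $\sum_i\max(\omega_i,0)$ over the weights $\omega$ of $L(\lambda)$ is $|\lambda^\circ|$.
\end{prop}

\begin{proof}
Put $\nu=\lambda^\circ$. The maximum is at most $|\nu|$ by Lemma~\ref{L:clockwise}(a).

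For an admissible point $(a,b)$ of $\nu$, let $I$ consist of the first $a$ even and the first $b$ odd indices. Write $V=V_I\oplus V_{I^c}$. The $|\nu|$-eigenspace of $H_I$ on $\mathbb S_{\nu^L}V\otimes\mathbb S_{\nu^R}V^*$ is
\begin{equation}\label{E:top}
\mathbb S_{\nu^L}(V_I)\otimes\mathbb S_{\nu^R}(V_{I^c}^*),
\end{equation}
and no larger eigenvalue occurs. Admissibility is the hook condition of \cite{BR}, so \eqref{E:top} is a nonzero simple $\gl(V_I)\oplus\gl(V_{I^c})$-module. It therefore belongs to a single composition factor $L_{a,b}$. By (P1), this is a factor of $R(\nu)$.

We claim that $L_{a,b}\not\cong L_{a',b'}$ if the two points lie in different valleys. By Lemma~\ref{L:shared} we may assume that $a<a'$, $b'<b$, and
\begin{equation}\label{E:overlap}
\nu^L_i+\nu^R_{m+1-i}>n\quad\text{for some }a<i\leq a'.
\end{equation}
Let $I'$ be the index set of $(a',b')$. Order the indices in the four groups
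\[
I\cap I',\qquad I'\setminus I,\qquad I\setminus I',\qquad (I\cup I')^c,
\]
increasing within each group. Form a second order by exchanging the two middle groups. Then $I'$ is an initial segment of the first order, and $I$ of the second. So the highest weight $\omega'$ of $L_{a',b'}$ for the first order, and the highest weight $\omega$ of $L_{a,b}$ for the second, can be read from \eqref{E:top}.

In the highest weight of $\mathbb S_\alpha(W)$, the coordinate at the $i$th even basis vector is $\max(\alpha_i-c,0)$, where $c$ is the number of odd basis vectors before it \cite[\S2.4]{ChW}. For the dual module one reverses the order and changes the sign. Hence
\[
\omega'_i\geq\nu^L_i-b',\qquad \omega_i\leq-\big(\nu^R_{m+1-i}-(n-b)\big).
\]
By \eqref{E:overlap}, $\omega'_i-\omega_i>b-b'$.

On the other hand, the two orders are linked by odd reflections, exactly $b-b'$ of which involve the index $i$. Each changes the highest weight of a simple module by zero or by the corresponding root \cite[Chapter~1]{ChW}. So $\omega$ and $\omega'$ cannot belong to the same simple module, which proves the claim.

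Choose one admissible point in each valley. We obtain pairwise nonisomorphic factors $L(\kappa)$ of $R(\nu)$, each with a weight satisfying $\sum_i\max(\omega_i,0)=|\nu|$. The upper bound already proved gives $|\kappa^\circ|\geq|\nu|$, so $\kappa^\circ=\nu$ by Lemma~\ref{L:clockwise}(a). By Lemma~\ref{L:clockwise}(b), the number of $\kappa\in X_0$ with $\kappa^\circ=\nu$ is at most the number of valleys. So all of them arise in this way, including $\lambda$.
\end{proof}

\subsection{A basis for the basic algebra}
By Proposition~\ref{P:simple}, the simple $\tS$-modules are indexed by the finite set
\[
\pi=\{\lambda\in X_0\mid |\lambda^\circ|\leq r\}.
\]
Choose corresponding orthogonal primitive idempotents $\xi_\lambda\in\tS$, with sum $\xi$. Let $\cJ$ be the ideal of $\cH$ generated by the $\iota_\kappa$ with $\kappa\notin\pi$.

By (P4), the functor $M\mapsto\bigoplus_{\lambda\in X_0}\Hom(R(\lambda),M)$ identifies $\cF$ with the finite dimensional right $\cH$-modules. The $\tS$-modules correspond to those killed by $\cJ$. We may therefore identify the basic algebra $\xi\tS\xi$ with $(\cH/\cJ)^{\mathrm{op}}$, in such a way that $\xi_\lambda M=\Hom(R(\lambda),M)$.

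For a finite dimensional $\tS$-module $M$, let $\cA_M\subseteq\cH$ be the ideal of maps which factor through a sum of copies of $M$. Since $M$ embeds in a projective module, the annihilator of $\xi M$ in $\cH$ is $\{z\mid\cA_Mz=0\}=\cA_M^\perp$. Consequently
\begin{equation}\label{E:rank}
\dim\big(\text{image of }\xi_\lambda\tS\xi_\mu\text{ in }\End(M)\big)=\dim\iota_\lambda\cA_M\iota_\mu .
\end{equation}
Put $\cA=\cA_{V^{r,s}}$ and $\cI=\cA^\perp$. Then $\xi S\xi=(\cH/\cI)^{\mathrm{op}}$, and $\cI/\cJ$ generates the kernel of $\tS\to S$.

\begin{thm}\label{T:basis}
For all $m,n,r,s$, the simple $S$-modules are the $L(\lambda)$ with $\lambda\in\pi$. The ideal $\cA$ is spanned by the basis diagrams $D$ of size at most $r$, and the corresponding $D^\#$ form a basis of $\xi S\xi$. In particular,
\[
\dim S(m|n;r,s)=\sum\dim L(\lambda)\dim L(\mu),
\]
summed over the basis diagrams $\ul\lambda\nu\ol\mu$ with $|\nu|\leq r$.
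\end{thm}

\begin{proof}
By (P1), $V^{r,s}$ is a sum of modules $R(\eta)$ with $|\eta|\leq r$. Conversely, every such $R(\eta)$ embeds in $V^{r,s}$ by coevaluation, and maps from it to an injective module extend to $V^{r,s}$. So $\cA$ consists of the maps factoring through sums of these $R(\eta)$. Now \eqref{E:cell} describes $\cA$, and Lemma~\ref{L:trace} gives the basis. Finally, for $\lambda\in\pi$ the module $L(\lambda)$ occurs in $R(\lambda^\circ)\subseteq V^{r,s}$.
\end{proof}

\subsection{The missing relations}
A cup or cap of a diagram is \emph{paired} if its mirror image also belongs to the diagram. An unpaired cup or cap is \emph{minimal} if all those nested inside it are paired.

An \emph{obstruction} is a basis diagram $\ul\lambda\nu\ol\mu$ with $\lambda,\mu\in\pi$ and $|\nu|>r$ which satisfies two conditions.
\begin{enumerate}
\item[(O1)] Any two walls of a face, in either half, lie on two different lines.
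\item[(O2)] Every minimal unpaired cup or cap $(p,q)$ is anticlockwise and has $q-p\geq|\nu|-r$.
\end{enumerate}

\begin{thm}\label{T:missing}
For all $m,n,r,s$, the algebra $S$ is the quotient of $\tS$ by the relations $D^\#=0$, where $D$ runs over the obstructions.
\end{thm}

\begin{proof}
Let $\cI'$ be generated by $\cJ$ and these $D^\#$. Then $\cI'\subseteq\cI$ by Theorem~\ref{T:basis}. Suppose the inclusion is proper. Then $\cI'^\perp/\cA$ is a nonzero finite dimensional bimodule over the basic algebra $\cH/\cJ$.

Choose $z\in\iota_\lambda\cI'^\perp\iota_\mu$ whose image spans a simple subbimodule. Then $\lambda,\mu\in\pi$ and $z\notin\cA$, but $yz,zy\in\cA$ for every saddle $y$. Let $D=\ul\lambda\nu\ol\mu$ be a term of $z$ of largest size, so that $|\nu|>r$. We show that $D$ is an obstruction. This is a contradiction, since $\tau(zD^\#)\neq0$.

\emph{Condition} (O1). Suppose two walls of a face, say in the lower half, do not lie on two different lines. They are not both rays, since all lines propagate, so they define a saddle $y$. Both walls have the face on their right. Hence the reconnected diagram $D'=\ul{\lambda'}\nu\ol\mu$ is oriented, and its lines still propagate.

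We check that $D'$ occurs in $yD$. A circle which contains a wall of the face is clockwise if it encloses the face, and anticlockwise if it does not.
\begin{itemize}
\item Suppose the walls lie on different components. Then one of these is an anticlockwise circle not enclosing the face. The merged component of $D'$ has the type of the other component, as the surgery rules prescribe.
\item Suppose they lie on one line or on one clockwise circle. Then $D'$ arises by splitting off a clockwise circle, again as the rules prescribe.
\item Suppose they lie on one anticlockwise circle. In $D'$ it becomes a clockwise circle inside an anticlockwise one. This is a term of $\mathsf 1\otimes\mathsf x+\mathsf x\otimes\mathsf 1$.
\end{itemize}
By \eqref{E:tri} and the maximality of $|\nu|$, no other term of $z$ contributes $D'$. So $yz\notin\cA$, contrary to the choice of $z$.

\emph{Condition} (O2). Let $(p,q)$ be a minimal unpaired cup, lying on the component $C$. The arcs of $\ol\mu$ at $p$ and $q$ are distinct and are not both rays. They bound a common face, because $\ol\mu$ matches the vertices between $p$ and $q$ among themselves. The corresponding saddle $y$ creates the cap $(p,q)$. It splits $C$ into a circle $C_0$ through $p$ and $q$, and a component $C'$ lying outside $C_0$.

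Right multiplication by $y$ sends each orientation of $\ul\lambda\ol\mu$ to a sum with exactly one term in which $C_0$ is clockwise. In that term $C'$ has the type of $C$, and the other components are unchanged. Distinct orientations thus give distinct terms. So the term $\ul\lambda\nu'\ol{\mu'}$ coming from $D$ survives in $zy$, and therefore $|\nu'|\leq r$.

The curve $C'$ is obtained from $C$ by sliding across the disc bounded by $C_0$, which preserves its type. Hence $\nu'$ agrees with $\nu$ away from $p$ and $q$. Since $|\nu'|\leq r<|\nu|$, the cup is anticlockwise in $D$, and $q-p=|\nu|-|\nu'|\geq|\nu|-r$. Caps are treated symmetrically.
\end{proof}

\subsection{Obstructions and valleys}

\begin{lem}\label{L:sufficient}
If $\ul\lambda\nu\ol\mu$ is an obstruction, then $\nu$ has at least three valleys and $(m,n,r,s)$ is exceptional.
\end{lem}

\begin{proof}
A face touches at most two lines, and these are consecutive. Both can contain walls of the face only if the left one is directed up and the right one down. They are then the lines through the middle rays. The height on each side of a line is constant along it. So by (O1), every face has at most two walls, and a face with two walls has height $0$.

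Since $|\lambda^\circ|\leq r<|\nu|$, some cup is anticlockwise. Choose one, $(p,q)$, which is not nested in another anticlockwise cup. It is a wall of the face $\Phi$ just outside it.

If $\Phi$ were unbounded, one of its two rays would be a second wall. Then $\Phi$ would have height $0$, so it would be the middle face and have three walls. Hence $\Phi$ is bounded by a clockwise cup $(p',q')$, which is a second wall. So $\Phi$ has height $0$, and both cups lie on lines.

The gaps just outside $(p',q')$ and just inside $(p,q)$ have height $1$. Thus there is a valley between $p'$ and $p$, and another between $q$ and $q'$. A third lies outside $(p',q')$ and meets the middle face. None of these three contains a gap under $(p,q)$.

The cup $(p,q)$ lies on a line, so it is unpaired. Choose a minimal unpaired cup equal to it or nested in it, and let $Q_1$ be the set of gaps which that cup spans. Define $Q_2$ in the same way from the upper half. Neither of these two arcs has an end strictly inside the other, by minimality. They are not mirror images, being unpaired. Hence $Q_1\cap Q_2=\varnothing$.

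Put $t=|\nu|-r$. By (O2), each $Q_a$ has at least $t$ gaps, with a $\vee$ at its left end and a $\wedge$ at its right end. Moving the element of $I_\wedge$ from the right end to the left end removes a rim hook from $\nu^L$. This hook has one box for each gap of $Q_a$, and it can be removed one box at a time. So we can remove $t-1$ boxes from $\nu^L$, lowering $h_\nu$ by one at $t-1$ gaps of $Q_a$ and nowhere else. The same holds for $\nu^R$, using $I_\vee$. Doing this once for each partition gives a bipartition of $(r+1,s+1)$.

Call the intervals between consecutive valleys \emph{mountains}. It suffices to arrange that two mountains each keep a gap of positive height.

If $\nu$ has exactly three valleys, then each $Q_a$ lies within a mountain. Remove boxes of $\nu^L$ over $Q_1$ and boxes of $\nu^R$ over $Q_2$. Each $Q_a$ keeps an untouched gap, so both mountains do.

If $\nu$ has more valleys, it has at least three mountains. As $Q_1$ and $Q_2$ are disjoint, one of them fails to contain at least two of the mountains. Remove the boxes of both partitions over that one.
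\end{proof}

\begin{lem}\label{L:necessary}
Let $\nu$ be a bipartition of $(r+1,s+1)$ with at least three valleys. Then there is a basis diagram $\ul\lambda\nu\ol\mu$ with $\lambda,\mu\in\pi$ such that no $L(\kappa)$ with $\kappa\notin\pi$ is a composition factor of all three of $R(\lambda)$, $R(\nu)$ and $R(\mu)$.
\end{lem}

\begin{proof}
Let $p_1<q_1<p_2<q_2<p_3<q_3$ be the ends of three consecutive valleys. They cut the number line into seven open intervals. In the intervals $(q_1,p_2)$ and $(q_2,p_3)$, match $\vee$ with $\wedge$ as opening and closing brackets. In the other five, match $\wedge$ with $\vee$.

The heights show that every $\wedge$ and $\vee$ in the bounded intervals is matched. Only $\wedge$'s remain on the far left, and only $\vee$'s on the far right. Use these matchings in both halves, with rays at the unmatched vertices. Complete the diagram with
\begin{align*}
\text{below:}&\quad\text{rays at }p_1,q_1\text{ and cups }(p_2,q_3),\ (q_2,p_3);\\
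\text{above:}&\quad\text{rays at }p_3,q_3\text{ and caps }(p_1,q_2),\ (q_1,p_2).
\end{align*}
This is an oriented diagram $\ul\lambda\nu\ol\mu$. Both middle faces have height $0$, and each half has an anticlockwise arc, so $\lambda,\mu\in\pi$. The two lines which are not vertical pass through $p_1,q_2,p_3$ and through $q_1,p_2,q_3$. Both propagate.

Suppose $L(\kappa)$ occurs in $R(\nu)$ and $\kappa\notin\pi$. By Lemma~\ref{L:clockwise}, $\kappa^\circ=\nu$, and $\ul\kappa$ contains the cup $(p_1,q_1)$ or the cup $(p_3,q_3)$. Accordingly, $\ul\lambda\ol\kappa$ or $\ul\mu\ol\kappa$ has a line which does not propagate. By Lemma~\ref{L:H}, $L(\kappa)$ is then missing from $R(\lambda)$ or from $R(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If the parameters are not exceptional, then $\tS=S$ by Theorem~\ref{T:missing} and Lemma~\ref{L:sufficient}.

Otherwise take $\lambda,\nu,\mu$ as in Lemma~\ref{L:necessary}, and consider
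\begin{equation}\label{E:z}
z=(\ul\lambda\nu\ol\nu)(\ul\nu\nu\ol\mu)\colon R(\mu)\to R(\nu)\to R(\lambda).
\end{equation}
By \eqref{E:tri} it involves a basis diagram of size $r+1$, so $z\notin\cA$. By the lemma, its image is an $\tS$-module. If the image were an $S$-module, it would be a subquotient of a sum of copies of $V^{r,s}$. Since $R(\mu)$ is projective and $R(\lambda)$ is injective, $z$ would factor through that sum. This contradicts $z\notin\cA$, so $\tS\neq S$.
\end{proof}

\subsection{The case of $\gl(2|2)$}
Here the only exception is $r=s=2$, and it can be checked without diagrams. Let $\beta=(1,1,-1,-1)$. On any $\tS$-module,
\[
P_\pm=\tfrac14(2-f_1e_1)(2-f_3e_3)1_{\pm\beta}
\]
projects onto the sum of the one-dimensional $\fg_{\bar0}$-submodules of weight $\pm\beta$.

On $V^{2,2}$ the images of $P_+$ and $P_-$ are $\bigwedge^2V_{\bar0}\otimes\bigwedge^2V_{\bar1}^*$ and $\bigwedge^2V_{\bar1}\otimes\bigwedge^2V_{\bar0}^*$, with ordinary exterior powers. The signed transposition of the first two factors commutes with $U$, and acts on these lines by $-1$ and $+1$. Hence $P_\mp SP_\pm=0$. By the PBW theorem, this amounts to
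\begin{equation}\label{E:22}
E_{3,1}E_{3,2}E_{4,1}E_{4,2}P_+=0,\qquad E_{1,3}E_{2,3}E_{1,4}E_{2,4}P_-=0 .
\end{equation}
The $16$-dimensional Kac module of highest weight $\beta$ has all its weights in $\Lambda(2,2)$, but it violates the first of these relations.

In fact (R1)--(R7) and \eqref{E:22} present $S(2|2;2,2)$. By the proof of Lemma~\ref{L:sufficient}, an obstruction has $\nu=((2,1),(2,1))$ and two nested unpaired arcs in each half. So it is the diagram of Lemma~\ref{L:necessary} or its reflection, and $|\lambda^\circ|=|\mu^\circ|=2$. The Kac module is not an $S$-module, so it contains $L(\lambda)$ and $L(\mu)$ as factors. Its only weights outside $\Lambda(1,1)$ are $\pm\beta$, so these factors are the Berezinian and its dual. Thus \eqref{E:22} implies the relations of Theorem~\ref{T:missing}.

\section{Quantum Case}

\subsection{The rational $q$-Schur superalgebra}
Let $q$ be an indeterminate. Put $q_a=q$ for $a\leq m$ and $q_a=q^{-1}$ for $a>m$. The $\Q(q)$-superalgebra $\Uq=U_q(\gl(m|n))$ has generators $E_a$, $F_a$ and commuting invertible $K_a$ (see \cite{EK,Mi}). They satisfy
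\begin{gather*}
K_aE_bK_a^{-1}=q_a^{\delta_{ab}-\delta_{a,b+1}}E_b,\qquad K_aF_bK_a^{-1}=q_a^{\delta_{a,b+1}-\delta_{ab}}F_b,\\
[E_a,F_b]=\delta_{ab}\frac{K_aK_{a+1}^{-1}-K_a^{-1}K_{a+1}}{q_a-q_a^{-1}},
\end{gather*}
and the quantum Serre relations. About the latter we need only that they have coefficients in $\Z[q^{\pm1}]$ and specialize to (R4) and (R5).

Let $\Vq$ be the natural module, and let $\Sq=S_q(m|n;r,s)$ be the image of $\Uq$ in $\End(\Vq^{\otimes r}\otimes(\Vq^*)^{\otimes s})$. Put
\[
K_I=\prod_{a\in I,\ a\leq m}K_a\prod_{a\in I,\ a>m}K_a^{-1}.
\]
This element acts on a vector of weight $\omega$ by $q^{\sum_{a\in I}\omega_a}$.

\subsection{A presentation of the rational $q$-Schur superalgebra}

\begin{thm}\label{T:quantum}
For all parameters, $\dim S_q(m|n;r,s)=\dim S(m|n;r,s)$. The relations of $\Uq$, together with
\begin{enumerate}
\item[(Q6)] $K_{\{1,\dots,m+n\}}=q^{r-s}$,
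\item[(Q7)] $\prod_{k=-s}^r(K_I-q^k)=0$ for every $I\subseteq\{1,\dots,m+n\}$,
\end{enumerate}
present $S_q(m|n;r,s)$ if and only if $(m,n,r,s)$ is not exceptional.
\end{thm}

\subsection{Strategy and simplifications}
Let $\widetilde\Sq$ be the algebra defined by these relations. It maps onto $\Sq$. As in Section~\ref{SS:idem}, it has a presentation by weight idempotents. This consists of the quantum Serre relations and \eqref{E:idem}, with each coefficient $k$ in the last line replaced by $(q^k-q^{-k})/(q-q^{-1})$. We compare it with $\tS$ by deformation.

Let $\cO=\C[[q-1]]$, with fraction field $\F$. Let $\Sigma$ be the $\cO$-algebra given by the idempotent presentation for the larger set $\Lambda(r+1,s+1)$. It is a finitely generated $\cO$-module by the argument of Section~\ref{SS:idem}. Its reduction at $q=1$ is $\tS_{r+1,s+1}$.

Let $1'$ be the sum of the $1_\omega\in\Sigma$ with $\omega\notin\Lambda(r,s)$. Then $\Sigma/\Sigma1'\Sigma$ has reduction $\tS$, and over $\F$ it becomes $\widetilde\Sq\otimes\F$. Hence
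\begin{equation}\label{E:semi}
\dim\widetilde\Sq\leq\dim\tS .
\end{equation}
Since $\cO$ is complete, the primitive idempotents $\xi_\lambda$ of $\tS_{r+1,s+1}$ lift to $\Sigma$. We keep the same names for the lifts. Every primitive idempotent of $\Sigma$ is conjugate to one of them. By Lemma~\ref{L:H} and Nakayama's lemma,
\begin{equation}\label{E:nak}
\xi_\lambda\Sigma\xi_\mu=\xi_\mu\Sigma\xi_\lambda=0\quad\text{whenever }\iota_\lambda\cH\iota_\mu=0 .
\end{equation}

\subsection{Lifting mixed tensors}
For $0\leq j\leq\min(r,s)+1$, the standard $\cO$-lattice in quantum mixed tensor space of type $(r+1-j,s+1-j)$ is a $\Sigma$-module. The Hecke operators on $\Vq\otimes\Vq$ and $\Vq^*\otimes\Vq^*$, and evaluation and coevaluation for $\Vq\otimes\Vq^*$, have matrices over $\Z[q^{\pm1}]$. They specialize to their classical counterparts. By fullness in (P3), every $\fg$-homomorphism between these tensor spaces therefore lifts.

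Lifting idempotents, we obtain $\cO$-free $\Sigma$-modules $R(\eta)_\cO$ for $|\eta|\leq r+1$. All homomorphisms between the $R(\eta)$ lift to them. Since lifts of isomorphisms are isomorphisms, $V^{r,s}_\cO$ is a sum of modules $R(\eta)_\cO$ with $|\eta|\leq r$. A subscript $\F$ denotes extension of scalars.

\begin{lem}\label{L:rank}
The image of $\xi_\lambda\Sigma_\F\xi_\mu$ in $\End(V^{r,s}_\F)$ has dimension $\dim\iota_\lambda\cA\iota_\mu$.
\end{lem}

\begin{proof}
Rank cannot increase under specialization, so \eqref{E:rank}, applied to $\tS_{r+1,s+1}$, gives the lower bound. For the upper bound we may assume, by \eqref{E:nak}, that $\iota_\lambda\cH\iota_\mu\neq0$. Then $\dim\iota_\lambda\cA\iota_\mu$ is the number of $\eta$ with $|\eta|\leq r$ for which $\ul\lambda\eta\ol\mu$ is oriented.

For each $\eta$ with $|\eta|\leq r$, choose maps $\phi\colon M\to R(\eta)$ and $\psi\colon R(\eta)\to M'$ as follows. The modules $M$ and $M'$ are sums of $R(\eta')$ with $|\eta'|<|\eta|$. Every map from such an $R(\eta')$ to $R(\eta)$ factors through $\phi$, and every map in the other direction factors through $\psi$.

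By \eqref{E:cell}, the space $\Hom(R(\mu),\operatorname{coker}\phi)$ is spanned by $\ul\eta\eta\ol\mu$, and it is zero if that diagram is not oriented. As $R(\lambda)$ is injective, the same holds for $\Hom(\ker\psi,R(\lambda))$ and $\ul\lambda\eta\ol\eta$. Hence
\[
\dim(\xi_\mu\operatorname{coker}\phi)\cdot\dim(\xi_\lambda\ker\psi)
\]
is at most $1$, and is zero unless $\ul\lambda\eta\ol\mu$ is oriented. Lifting $\phi$ and $\psi$ and passing to $\F$ can only lower these dimensions.

An element of $\xi_\lambda\Sigma_\F\xi_\mu$ which kills all $R(\eta')_\F$ with $|\eta'|<|\eta|$ acts on $R(\eta)_\F$ through a linear map $\xi_\mu\operatorname{coker}\phi_\F\to\xi_\lambda\ker\psi_\F$. Summing over $\eta$ in order of increasing size gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:quantum}]
Decompose $1\in\Sigma$ into orthogonal primitive idempotents. Lemma~\ref{L:rank} and \eqref{E:rank} then give $\dim\Sq=\dim S$. If the parameters are not exceptional, \eqref{E:semi} and Theorem~\ref{T:main} give $\dim\widetilde\Sq\leq\dim\Sq$, so $\widetilde\Sq=\Sq$.

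Suppose they are exceptional, and take $\lambda,\nu,\mu$ as in Lemma~\ref{L:necessary}. The map \eqref{E:z} lies in $\cA_{V^{r,s}\oplus R(\nu)}$ but not in $\cA$. By \eqref{E:rank} and specialization, the image of $\xi_\lambda\Sigma_\F\xi_\mu$ in $\End(V^{r,s}_\F\oplus R(\nu)_\F)$ has dimension greater than $\dim\iota_\lambda\cA\iota_\mu$. By Lemma~\ref{L:rank}, some $w\in\xi_\lambda\Sigma_\F\xi_\mu$ therefore kills $V^{r,s}_\F$ but not $R(\nu)_\F$.

The idempotent $1'$ is a sum of conjugates of idempotents $\xi_\kappa$ with $\kappa\notin\pi$. For each such $\kappa$, Lemma~\ref{L:necessary}, \eqref{E:nak} and Nakayama's lemma show that one of
\[
\xi_\lambda\Sigma\xi_\kappa,\qquad \xi_\kappa R(\nu)_\cO,\qquad \xi_\kappa\Sigma\xi_\mu
\]
is zero. So $\xi_\lambda\Sigma_\F1'\Sigma_\F\xi_\mu$ kills $R(\nu)_\F$, and hence does not contain $w$. Thus $w$ gives a nonzero element of the kernel of $\widetilde\Sq\otimes\F\to\Sq\otimes\F$.
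\end{proof}

\end{document}
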